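\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\za}{\zeta}
\newcommand{\hol}{\mathcal{H}ol}
\newcommand{\dom}{\mathcal D}
\newcommand{\rdom}{r_{\mathcal D}}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\grw}{\mathcal{A}^{w}}

\begin{document}

\title[Monomials with disjoint peaks]{Monomials with disjoint peaks and log-convex radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H99; Secondary 30B10, 32A37}


\keywords{Growth space, log-convex radial weight, gap series, circular domain}

\begin{abstract}
Abakumov and Doubtsov proved that, up to equivalence, the radial weights of the
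form $|f_1|+|f_2|$ with $f_1, f_2$ holomorphic in the unit disk are exactly the
log-convex ones. We give a short proof: go through the normalized monomials in
order, keep a monomial when its peak misses the peak of the last one kept, and
assign the kept monomials alternately to $f_1$ and $f_2$.
We also give a self-contained proof of the corresponding theorem for circular,
strictly convex domains in $\Cbb^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

\subsection{Weights and growth spaces}
A \emph{weight function} is a continuous, non-decreasing function
$w:[0,1)\to(0,+\infty)$ that tends to $+\infty$ at $1$.
It is \emph{log-convex} if $x\mapsto\log w(e^x)$ is convex on $(-\infty,0)$.
Two positive functions $u$ and $v$ are \emph{equivalent}, $u\asymp v$, if both
$u/v$ and $v/u$ are bounded.

Let $\dom\subset\Cbb^d$ be a bounded, convex, circular domain. Then $\dom$ is
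the open unit ball of a norm, which we denote by $\rdom$; for the unit disk
$\Dbb$, this norm is $|z|$. We write $\hol(\dom)$ for the holomorphic functions
on $\dom$. Those $f\in\hol(\dom)$ for which $|f(z)|/w(\rdom(z))$ is bounded form
the \emph{growth space} $\grw(\dom)$.

\subsection{Motivations}
Ramey and Ullrich \cite{RU91} used two interlacing gap series to obtain
$f_1,f_2\in\hol(\Dbb)$ with $|f_1(z)|+|f_2(z)|\asymp 1/(1-|z|)$.
Such pairs serve as test functions for operators on growth spaces.
They were constructed for all doubling weights in \cite{AD12} and \cite{KP11}
by gap series, and in \cite{GPR14} by infinite products; a related problem for
the Bloch space is solved in \cite{HXZ26}.
Abakumov and Doubtsov \cite{AD15} found all the weights for which such a pair
exists. The purpose of this note is to simplify the proof of their result.

\subsection{Main results}
The two statements below are Theorems~1.2 and~1.3 of \cite{AD15}.

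\subsubsection{Unit disk}
\begin{theorem}\label{t_disk}
For a weight function $w$, the following two conditions are equivalent:
\begin{align}
&|f_1(z)|+|f_2(z)|\asymp w(|z|)\ \text{on } \Dbb
\text{ for some } f_1,f_2\in\hol(\Dbb);\label{e_two}\\
&w\asymp\varphi \text{ for some log-convex weight function }\varphi.\label{e_logc}
\end{align}
\end{theorem}

The substantial implication is \eqref{e_logc}$\Rightarrow$\eqref{e_two}.
In \cite{AD15}, the function $\log w(e^x)$ is first made smooth and strictly
convex. A broken line of tangents is then inscribed between its graph and a
translate of that graph, and two lemmas compare these tangents. Finally, the
slopes are rounded to integers, and the common zeros of the two resulting series
are removed by a division and a rotation.

The proof below needs no smoothing, broken line, rounding or removal of zeros.
It rests on two observations. First, if consecutive monomials are chosen with
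disjoint peaks, then two neighboring terms always carry most of their sum. As
these two terms have indices of different parity, they do not cancel. Second, if
each degree is chosen as small as possible, then no radius is left uncovered,
because raising the degree by one costs at most a factor $|z|$.

Several ingredients are borrowed. The splitting of one series by parity is taken
from \cite{AD15} and has its origin in \cite{RU91}. The largest monomials below a
weight were used by Erd\H{o}s and K\H{o}v\'ari \cite{EK56}, and on the disk in
\cite{BDL99}. Two earlier selection rules are close to ours.
Lusky \cite[Lemma~5.1]{Lu06} (see also \cite[Lemma~2.3]{BT18}) chooses real
exponents so that each normalized power is small at the maximum points of its
neighbors; his aim is the isomorphic classification of growth spaces.
Abakumov and Doubtsov \cite[Section~3]{AD18} thin out a tropical power series
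according to the heights at which its lines intersect; this gives three
functions in the analogous problem on $\Cbb$.

\subsubsection{Circular domains}
As is customary in several complex variables, a convex domain with
$\mathcal C^2$-boundary is called \emph{strictly convex} if the real Hessian of a
defining function is positive definite on every real tangent space of the
boundary.

\begin{theorem}\label{t_main}
For every bounded, circular, strictly convex domain $\dom\subset\Cbb^d$ with
$\mathcal C^2$-boundary, there is a number $M=M(\dom)$ such that each log-convex
weight function $w$ admits $f_1,\dots,f_M\in\grw(\dom)$ with
\begin{equation}\label{e_many}
|f_1(z)|+\dots+|f_M(z)|\ge w(\rdom(z)),\quad z\in\dom.
\end{equation}
In the other direction, any weight function $w$ that satisfies \eqref{e_many}
with finitely many $f_m\in\grw(\dom)$ has property \eqref{e_logc}.
\end{theorem}

The proof in \cite{AD15} relies on a family of homogeneous polynomials whose
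existence is obtained by adapting \cite[Theorem~2.6]{Ko07}; see \cite{Do09}.
We include a direct construction of these polynomials. Thus the only
non-elementary result used in this note is Hadamard's three-circles theorem.

\begin{rem}
In the arXiv version of \cite{AD15}, the converse is stated for
$f_m\in\hol(\dom)$, but its proof uses $f_m\in\grw(\dom)$. This condition cannot
be omitted, since \eqref{e_many} alone is inherited by all smaller weights.
\end{rem}

\subsection{Organization of the paper}
Theorem~\ref{t_disk} is proved in Section~\ref{s_disk}, and
Theorem~\ref{t_main} in Section~\ref{s_circ}. The same power series is used in
both proofs.

\section{The unit disk}\label{s_disk}

\subsection{Log-convexity is necessary}\label{ss_nec}
Let $|f_1(z)|+\dots+|f_M(z)|\asymp w(|z|)$, where $f_m\in\hol(\Dbb)$, and let
$\varphi(t)=\max_m\max_{|z|=t}|f_m(z)|$. Then $\varphi$ is continuous,
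non-decreasing and equivalent to $w$. It is log-convex by the three-circles
theorem, because a maximum of convex functions is convex. In particular,
\eqref{e_two} implies \eqref{e_logc}.

\subsection{Selection of monomials}\label{ss_select}
Let $w$ be a log-convex weight function and let $0<\eps<1$. For $n=0,1,\dots$,
define $a_n>0$ by requiring that
\[
u_n(t)=\frac{a_nt^n}{w(t)},\quad 0\le t<1,
\]
have maximum $1$. We call the set
\[
I_n=\{t\in[0,1):\ u_n(t)\ge\eps\}
\]
the \emph{peak} of $u_n$. It is compact, since $w(t)\to\infty$ as $t\to1$.
We have $a_n\le w(r)r^{-n}$ for every $r\in(0,1)$, so $\sum u_n$ converges
locally uniformly on $[0,1)$. In particular, $\min I_n\to1$. Hence we may put
\begin{equation}\label{e_rule}
n_0=0,\qquad n_{k+1}=\min\{n>n_k:\ I_n\cap I_{n_k}=\varnothing\}.
\end{equation}

\subsection{The basic estimate}
\begin{lemma}\label{l_series}
The sum $S(t)=\sum_{j\ge0}a_{n_j}t^{n_j}$ has the following properties:
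\begin{itemize}
\item[(i)] for every $t\in[0,1)$, there is $k\ge0$ such that
$\sum_{j\ne k,\,k+1}a_{n_j}t^{n_j}\le\eps S(t)$;
\item[(ii)] $S\asymp w$ on $[0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v_j=u_{n_j}$, so that $S/w=\sum v_j$.

(i) Choose $s_j$ with $v_j(s_j)=1$, taking $s_0=0$; note that $s_j\to1$.
The quotient $v_{j+1}/v_j$ is an increasing monomial. Since consecutive peaks
are disjoint, it is less than $\eps$ at $s_j$ and greater than $1/\eps$ at
$s_{j+1}$. Thus $s_j<s_{j+1}$. Given $t$, take $k$ with $s_k\le t\le s_{k+1}$.
By the same monotonicity,
\[
v_j(t)\le\eps v_{j+1}(t)\ \text{ for } j<k,
\qquad
v_j(t)\le\eps v_{j-1}(t)\ \text{ for } j>k+1.
\]
Each term occurs at most once on the right, so summation gives (i).

(ii) By (i), $(1-\eps)S\le2w$. For the lower bound, observe that
$a_{n+1}\ge a_n$, because $t^{n+1}\le t^n$. Hence $u_{n+1}(t)\ge tu_n(t)$.
By the minimality in \eqref{e_rule}, there is a point
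$r_k\in I_{n_k}\cap I_{n_{k+1}-1}$ for each $k$. Therefore,
\[
v_{k+1}(r_k)\ge\eps r_k,\qquad v_{k+1}(r_{k+1})\ge\eps.
\]
As $r_k\to1$, there is $K$ such that $r_k\ge1/2$ for $k\ge K$. For these $k$, we
have $v_{k+1}\ge\eps/2$ between $r_k$ and $r_{k+1}$, because $\log v_{k+1}$ is a
concave function of $\log t$. So $S/w\ge\eps/2$ on $[r_K,1)$. On $[0,r_K]$, we
have $S/w\ge a_0/w(r_K)$.
\end{proof}

\subsection{Proof of \eqref{e_logc}$\Rightarrow$\eqref{e_two}}
We may assume that $w$ itself is log-convex. Take $\eps=1/3$ and define
$f_1,f_2\in\hol(\Dbb)$ by
\[
f_1(z)=\sum_{j\text{ even}}a_{n_j}z^{n_j},\qquad
f_2(z)=\sum_{j\text{ odd}}a_{n_j}z^{n_j}.
\]
Let $t=|z|$ and let $k$ be as in Lemma~\ref{l_series}(i). Each of the two series
contains exactly one of the terms with $j=k$ and $j=k+1$. By the triangle
inequality,
\[
S(t)\ge|f_1(z)|+|f_2(z)|\ge(1-\eps)S(t)-\eps S(t)=\tfrac13S(t).
\]
Since $S\asymp w$, Theorem~\ref{t_disk} follows.\qed

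\section{Circular domains}\label{s_circ}

Throughout this section, $\dom$ is as in Theorem~\ref{t_main}.

\subsection{Log-convexity is necessary}
Let $f_1,\dots,f_M\in\grw(\dom)$ satisfy \eqref{e_many} and let
$\za\in\partial\dom$. Then $\sum_m|f_m(\lambda\za)|\asymp w(|\lambda|)$ for
$\lambda\in\Dbb$, and subsection~\ref{ss_nec} gives \eqref{e_logc}.

\subsection{Homogeneous polynomials}
The next lemma supplies a substitute for $z^n$. For the ball, it is due to
Aleksandrov \cite{Al86}, who strengthened a theorem of Ryll and Wojtaszczyk
\cite{RW83}. The method, which is to sum powers of supporting forms over
separated sets, is that of \cite{Al86} and \cite{Ko07}; we claim no novelty for
it. We equip $\Cbb^Q$ with the norm $\|x\|=|x_1|+\dots+|x_Q|$.

\begin{lemma}\label{l_poly}
There exist $Q\in\Nbb$ and $\delta\in(0,1)$, depending only on $\dom$, and
$n$-homogeneous holomorphic polynomial maps $W_n:\Cbb^d\to\Cbb^Q$,
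$n=0,1,\dots$, such that
\[
\delta\,\rdom(z)^n\le\|W_n(z)\|\le\rdom(z)^n,\quad z\in\Cbb^d.
\]
\end{lemma}

\begin{proof}
Take $W_0=(1,0,\dots,0)$ and let $n\ge1$. By homogeneity, it suffices to consider
$z\in\partial\dom$.

\emph{Supporting forms.} For $\za\in\partial\dom$, let $L_\za$ be the complex
linear form such that $\{\operatorname{Re}L_\za=1\}$ is the real tangent
hyperplane at $\za$. Strict convexity gives constants $\alpha,\beta>0$ such that
\[
\alpha|z-\za|^2\le1-\operatorname{Re}L_\za(z)\le\beta|z-\za|^2,
\quad z,\za\in\partial\dom.
\]
Indeed, the middle term is comparable to the distance from $z$ to the tangent
hyperplane. So the estimate follows from Taylor's formula when $z$ is close to
$\za$. For the other pairs it follows by compactness, as the hyperplane meets
$\partial\dom$ only at $\za$.

Consider the pseudometric
$\rho(z,\za)=\sqrt{2\beta n}\,\min_{|\lambda|=1}|\lambda z-\za|$ and put
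$\gamma=\alpha/(2\beta)$. Replacing $z$ by $\lambda z$ above and minimizing over
$|\lambda|=1$, we get $\gamma\rho^2\le n(1-|L_\za(z)|)\le\rho^2/2$.
Since $1-n(1-x)\le x^n\le e^{-n(1-x)}$ for $0\le x\le1$, it follows that
\begin{equation}\label{e_gauss}
1-\tfrac12\rho(z,\za)^2\le|L_\za(z)|^n\le e^{-\gamma\rho(z,\za)^2}.
\end{equation}

\emph{A separated set.} Let $X\subset\partial\dom$ be a maximal set whose points
have mutual $\rho$-distances at least $1$. For $z\in\partial\dom$ and $j\ge1$,
\begin{equation}\label{e_count}
\#\{\za\in X:\ \rho(z,\za)<j\}\le(2j+1)^{2d}.
\end{equation}
To see this, replace each such $\za$ by a unimodular multiple nearest to $z$, and
dilate by $\sqrt{2\beta n}$. The open Euclidean balls of radius $1/2$ about the
resulting points are disjoint and lie in a ball of radius $j+1/2$; now compare
volumes. In particular, $X$ is finite. By \eqref{e_gauss} and \eqref{e_count},
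\[
\sum_{\za\in X,\ \rho(z,\za)\ge R}|L_\za(z)|^n\le
T(R):=\sum_{j\ge R}(2j+3)^{2d}e^{-\gamma j^2},\quad R=0,1,\dots.
\]
Fix $R$ with $T(R)\le1/4$ and put $Q=(2R+3)^{2d}$. These numbers do not depend
on $n$.

\emph{The polynomials.} By \eqref{e_count}, each point of $X$ has fewer than $Q$
other points of $X$ at $\rho$-distance less than $R+1$. Assigning the points one
at a time, we can therefore split $X$ into classes $X_1,\dots,X_Q$, possibly
empty, within which all $\rho$-distances are at least $R+1$. Put
\[
P_q=\sum_{\za\in X_q}L_\za^n,\qquad W_n=\frac{(P_1,\dots,P_Q)}{T(0)}.
\]
Then $\|W_n(z)\|\le1$. Since $X$ is maximal, some class $X_q$ contains a point
$\za$ with $\rho(z,\za)<1$. The other points of $X_q$ are at $\rho$-distance at
least $R$ from $z$, so $|P_q(z)|\ge1/2-T(R)\ge1/4$ by \eqref{e_gauss}.
The lemma holds with $\delta=1/(4T(0))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_main}: construction of the functions}\label{ss_exist}
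Let $w$ be log-convex. Apply Lemma~\ref{l_series} with $\eps=\delta/3$ and define
holomorphic maps $F_1,F_2:\dom\to\Cbb^Q$ by
\[
F_1=\sum_{j\text{ even}}a_{n_j}W_{n_j},\qquad
F_2=\sum_{j\text{ odd}}a_{n_j}W_{n_j}.
\]
These series converge locally uniformly by Lemma~\ref{l_poly}. For $t=\rdom(z)$,
the triangle inequality gives, as in the disk,
\[
S(t)\ge\|F_1(z)\|+\|F_2(z)\|\ge\delta(1-\eps)S(t)-\eps S(t)\ge\tfrac{\delta}{3}S(t).
\]
Since $S\asymp w$, the $M=2Q$ components of $F_1$ and $F_2$ belong to
$\grw(\dom)$, and they satisfy \eqref{e_many} after multiplication by a large
constant.\qed

\begin{rem}
The smoothness and curvature of $\partial\dom$ enter only through
Lemma~\ref{l_poly}. Up to a factor $Q$ in the normalization, the conclusion of
that lemma is the property of $\dom$ used in \cite[Theorem~3.1]{AD15}. Thus
subsection~\ref{ss_exist} applies to every domain to which the original argument
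applies.
\end{rem}

\end{document}
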